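\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CvxRad}{\operatorname{CvxRad}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{ndf}{Definition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A characterization of the limits of metrics of Sasaki-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

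\begin{abstract}
Sol\'orzano proved that vector bundles of rank $k$ with metrics of Sasaki-type subconverge whenever their bases converge, and that the limit fibers are homeomorphic to quotients of $\R^k$ by compact groups, the wane groups. Here the limits are determined up to isometry. They are exactly the quotients $(P\times\R^k)/O(k)$, where $P$ carries an invariant, lower semicontinuous, geodesic metric that may take infinite values. Each such quotient is a limit of flat bundles over closed surfaces.

The wane group is shown to be the smallest group to which the bundles reduce locally with uniformly bounded torsion. As a consequence, the limit fibers are bi-Lipschitz to linear quotients on bounded sets, and the limit is locally trivial over an open dense set.

Tangent bundles are more rigid. With no assumption on curvature or volume, the limit of the bases is a Lipschitz orbifold near each point with finite wane group, and a Lipschitz manifold where the group is trivial. Finally, parallel translation in the limit may fail to be unique even if all wane groups are trivial, and a sufficient condition of optimal order is given.
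\end{abstract}
\maketitle

\section*{Introduction}

Much of what is known about Gromov-Hausdorff limits of Riemannian manifolds comes from letting a bundle converge together with its base. Under two-sided bounds on sectional curvature, Fukaya \cite{Fuk} and Cheeger, Fukaya and Gromov \cite{CFG} described collapse through the orthonormal frame bundle. Under other curvature hypotheses, limits of principal bundles have been studied by Hattori \cite{Hat}, by Si and Xu \cite{SX}, and by Qian and Tuschmann \cite{QT}.

The theory without curvature hypotheses is due to Sol\'orzano \cite{Sol}. Let complete Riemannian manifolds $M_i$ converge to $X$, and let $E_i\to M_i$ be Euclidean bundles of rank $k$ with metric connections, endowed with their metrics of Sasaki-type. He showed that a subsequence converges to a submetry $\pi:E\to X$ and that each fiber of $\pi$ is homeomorphic to the quotient of $\R^k$ by a compact group, the \emph{wane group}. A finiteness assumption on holonomy types, made in the 2010 preprint, is absent from the published version (see \cite[\S1.4]{Wan}). Si and Xu \cite{SX} related these groups to the isotropy groups of the limit of the frame bundles, and observed that this needs no curvature bound.

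These results give necessary conditions on a limit. They neither give a formula for its metric nor say which spaces occur. Both questions are answered here by means of the following notion. Throughout, $V=\R^k$, $G=O(k)$, and $|g|=\|g-I\|$ in the operator norm.

\begin{ndf}
A \emph{frame space} of rank $k$ is a set $P$ with a right action of $G$ and a $G$-invariant metric $h:P\times P\to[0,\infty]$, infinite values allowed, such that:
\begin{enumerate}
\item[(F1)] $d(p,q)=\inf_{g\in G}\{h(p,qg)+|g|\}$ is a finite, proper metric on $P$;
\item[(F2)] $h$ is lower semicontinuous with respect to $d$;
\item[(F3)] any two points with $h(p,q)<\infty$ have a midpoint for $h$.
\end{enumerate}
Its \emph{associated space} is $E(P)=(P\times V)/G$, where $[pg,u]=[p,gu]$, with the metric
\[
d_E([p,u],[q,v])=\min_{g\in G}\sqrt{h(p,qg)^2+|gu-v|^2}.
\]
\end{ndf}

The action need not be free. The model is an orthonormal frame bundle, with $h$ the least length of a horizontal curve between two frames.

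\begin{thma}[Propositions \ref{compact}, \ref{cont} and Theorem \ref{realize}]
Fix $k\geq1$ and $n\geq2$. For a map $\pi:E\to X$ of pointed proper metric spaces, the following are equivalent.
\begin{enumerate}
\item $\pi$ is a pointed Gromov-Hausdorff limit of vector bundles of rank $k$ with metrics of Sasaki-type.
\item $\pi$ is such a limit of flat bundles over closed $n$-manifolds.
\item $\pi$ is isometric to $E(P)\to P/G$ for a frame space $P$ of rank $k$.
\end{enumerate}
In (1), a subsequence of the frame bundles converges to such a $P$, in the sense of Definition \ref{conv}.
\end{thma}

For the rest of the introduction, assume that this subsequence has been taken. The wane group at $x\in X$ will mean the stabilizer of a point of $P$ over $x$; see Remark \ref{compare} for the comparison with \cite{Sol}. The next result identifies this group in terms of the bundles $E_i$. It also replaces the $1$-Lipschitz homeomorphisms of \cite{Sol}, given one fiber at a time, by bi-Lipschitz trivializations.

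\begin{thmb}[Theorems \ref{minimal} and \ref{fibers}]
Let $x_i\to x$ and let $K$ be the wane group at $x$.
\begin{enumerate}
\item $K$ is conjugate into a closed subgroup $H\leq G$ if and only if, for large $i$, the structure group of $E_i$ reduces to $H$ with uniformly bounded torsion over a ball of fixed radius about $x_i$.
\item There is a constant $\Lambda$ such that, on $\pi^{-1}(x)=V/K$,
\[
d_E(u,v)\leq d_{V/K}(u,v)\leq\sqrt{1+\Lambda^2|u|^2}\;d_E(u,v).
\]
\item Near $x$ all wane groups are conjugate into $K$. Over the nearby points where they are conjugate to $K$, the map $\pi$ has a trivialization that is bi-Lipschitz on bounded sets. In particular, $\pi$ is locally trivial over an open dense subset of $X$.
\end{enumerate}
\end{thmb}

Local triviality had been obtained in \cite{Wan} for the tangent bundles of principal bundles with shrinking fibers. Theorem B also turns the sufficient condition of \cite[Theorem D]{Sol} for trivial wane groups into a necessary and sufficient one (Corollary \ref{cvx}).

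By Theorem A, for general bundles the wane groups place no restriction on the base (Example \ref{examples}). For tangent bundles they do.

\begin{thmc}[Theorem \ref{orbifold}]
Let $E_i=TM_i$ with the Sasaki metric, where $\dim M_i=n$. Suppose that the wane group $\Gamma$ at $x$ is finite or, equivalently, that $\pi^{-1}(x)$ has dimension $n$. Then there is a $\Gamma$-invariant subspace $W\subseteq\R^n$ such that, for every $\eps>0$, some neighborhood of $x$ is $(1+\eps)$-bi-Lipschitz to a ball about the vertex of $W/\Gamma$.

In particular, the points with trivial wane group form an open set whose components are Lipschitz manifolds of dimension at most $n$.
\end{thmc}

Thus any singularity of $X$ that is not of orbifold type forces the fiber over it to lose dimension. Collapse is allowed. With bounded sectional curvature, conclusions of this kind go back to \cite{Fuk}. In the opposite direction, regular points of noncollapsed limits with bounded Ricci curvature have trivial isotropy \cite[Theorem 1.1]{SX}. Theorem C is only a restriction: a full description of the limits of tangent bundles is not attempted.

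Lastly, uniqueness of parallel translation in the limit was shown in \cite{Sol} to force all wane groups to be conjugate, and \cite{Wan} offers evidence for the converse. The converse is false.

\begin{thmd}[Theorem \ref{unique} and Example \ref{torus}]
Parallel translation in $E(P)$ is unique if
\[
\sup\{\dist(g,G_q): h(q,qg)\leq t\}=o(t)\qquad(t\to0),
\]
uniformly for $q$ in compact sets, where $G_q$ is the stabilizer of $q$. This fails with $O(t)$ in place of $o(t)$, even for a limit of tangent bundles of $2$-tori whose base is a flat $2$-torus and whose wane groups are all trivial.
\end{thmd}

Several tools are borrowed. Equivariant limits of frame bundles are Fukaya's. Thickened graphs were used by Cassorla \cite{Cas} to approximate length spaces by surfaces. Section \ref{secwane} carries out the Mostow-Palais construction of slices (see \cite{Bre}) uniformly along a sequence. Section \ref{sectan} uses the exponential map of a parallelization with bounded torsion, in the spirit of the work of Ghanaat, Min-Oo and Ruh \cite{Gha,GMR}.

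\tableofcontents

\section{Background}

Base manifolds are complete and connected, and vector bundles are pointed on their zero sections.

\subsection{Gromov-Hausdorff convergence and $\Gamma$-convergence}

Pointed convergence $(Y_i,y_i)\to(Y,y)$ of proper spaces will be realized by isometric embeddings in one proper space $Z$. This means that $y_i\to y$, that each point of $Y$ is a limit of points of the $Y_i$, and that each accumulation point of such a sequence lies in $Y$. Equivalently, there are pointed correspondences between larger and larger bounded subsets whose distortions tend to zero. By Gromov's theorem \cite{Gro}, a convergent subsequence exists if, for all $R$ and $\eps$, the number of $\eps$-balls needed to cover $B_R(y_i)$ is bounded. Equi-Lipschitz pointed maps between convergent spaces subconverge, by the Arzel\`a-Ascoli theorem.

\begin{theorem}[see {\cite[Chapters 6 and 8]{DM}}]\label{gamma}
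Any sequence of functions $f_i$ from a separable metric space to $[0,\infty]$ has a subsequence that $\Gamma$-converges to a lower semicontinuous function $f$. That is, $f(z)\leq\liminf f_i(z_i)$ whenever $z_i\to z$, and for each $z$ there is a sequence $z_i\to z$ with $f_i(z_i)\to f(z)$.
\end{theorem}

\subsection{Frames and metrics of Sasaki-type}

Let $E\to M$ be a Euclidean bundle of rank $k$ with a metric connection. Its frame bundle $P$ consists of the linear isometries $p:V\to E_x$. Let $h(p,q)$ be the infimum of the lengths of the Lipschitz curves in $M$ that have a horizontal lift from $p$ to $q$.

Any Lipschitz curve in $E$ has the form $p(t)u(t)$, with $p(t)$ horizontal over a curve $\alpha$. The \emph{metric of Sasaki-type} gives it speed $(|\alpha'|^2+|u'|^2)^{1/2}$. Likewise, the \emph{connection metric} on $P$ gives the curve $p(t)g(t)$ speed $(|\alpha'|^2+\|g'\|_{HS}^2)^{1/2}$, where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm.

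\begin{lem}[cf. {\cite{Hol}}]\label{smooth}
$(P,h)$ is a frame space, $P/G=M$, and $E(P)$ is isometric to $E$. The $d$-distance between the endpoints of a curve in $P$ is at most $\sqrt2$ times its length in the connection metric.
\end{lem}
\begin{proof}
For a curve $p(t)g(t)$ on $[0,1]$ with $g(0)=I$, that distance is at most $\ell(\alpha)+|g(1)|$, which gives the last claim. Conversely, $d(p,q_j)\to0$ implies $q_j\to p$ in the manifold $P$. So $d$ induces the manifold topology. It is finite and proper because $M$ is connected and complete.

Horizontality is a linear condition on velocities, so it passes to uniform limits of equi-Lipschitz curves. Hence $h$ is lower semicontinuous, and is attained when finite. This gives (F2) and (F3).

Finally, the length of $p(t)u(t)$ is at least $(\ell(\alpha)^2+|u(1)-u(0)|^2)^{1/2}$, with equality if $\alpha$ has constant speed and $u$ is affine. Minimizing gives the formula for $d_E$.
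\end{proof}

\subsection{Reductions of the structure group}

For a closed subgroup $K\leq G$, give $K\backslash G$ the metric $\dist(Ka,Kb)=\min_{c\in K}\|ca-b\|$.

\begin{df}
A \emph{$K$-reduction} of $E$ over an open set $U\subseteq M$ is a smooth equivariant map $F:P|_U\to K\backslash G$. It amounts to the principal $K$-subbundle $F^{-1}(K)$. It has \emph{torsion at most $\Lambda$} if $F$ is $\Lambda$-Lipschitz along the horizontal lifts of unit speed curves in $U$.
\end{df}

Up to a constant factor, this is a bound on the intrinsic torsion, the component of the connection form on $F^{-1}(K)$ orthogonal to the Lie algebra of $K$. Two known results will be used to construct reductions.

\begin{theorem}[see {\cite[Chapter 0, \S5]{Bre}}]\label{MP}
Every closed subgroup of a compact Lie group is the stabilizer of a vector in some finite dimensional orthogonal representation.
\end{theorem}

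\begin{theorem}[\cite{AFLR}]\label{approx}
For every $\eta>0$, a $\lambda$-Lipschitz function on a Riemannian manifold is uniformly within $\eta$ of a smooth $(\lambda+\eta)$-Lipschitz function.
\end{theorem}

\section{Convergence of frame spaces}

Let $P$ be a frame space. Topological terms always refer to $d$. Write $X=P/G$, and $\bar p$ for the image of $p$ in $X$. Since $|\cdot|$ is invariant under conjugation, $d$ is $G$-invariant. Also $d\leq h$ and $d(p,pg)\leq|g|$, so the action is continuous. By (F2), all infima over $G$ that occur here are attained. The quotient metric satisfies
\begin{equation}\label{dX}
d_X(\bar p,\bar q)=\min_gd(p,qg)=\min_gh(p,qg),\qquad d(p,q)\leq d_X(\bar p,\bar q)+2.
\end{equation}
The function $d_E$ is the distance between orbits for an invariant extended metric on $P\times V$. It is finite and attained, hence a metric. Directly from its definition,
\begin{equation}\label{dE}
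\max\big\{d_X(\bar p,\bar q),\big||u|-|v|\big|\big\}\leq d_E([p,u],[q,v])\leq(1+|u|)\,d(p,q)+|u-v|.
\end{equation}
So bounded subsets of $E(P)$ come from bounded subsets of $P\times V$, and $E(P)$ is proper. It has a projection $\pi[p,u]=\bar p$, a zero section, a norm $|u|$, and a scalar multiplication. A base point $o\in P$ gives base points $\bar o$ and $[o,0]$.

\begin{df}\label{conv}
Pointed frame spaces $P_i$ \emph{converge} to $P$ if $(P_i,d_i,o_i)\to(P,d,o)$ inside some $Z$ in such a way that:
\begin{enumerate}
\item[(C1)] $p_i\to p$ implies $p_ig\to pg$ for all $g\in G$;
\item[(C2)] $p_i\to p$ and $q_i\to q$ imply $h(p,q)\leq\liminf h_i(p_i,q_i)$;
\item[(C3)] for all $p,q\in P$ there are $p_i\to p$ and $q_i\to q$ with $h_i(p_i,q_i)\to h(p,q)$.
\end{enumerate}
\end{df}

These conditions pass to subsequences. In general a $\Gamma$-limit of metrics need not satisfy the triangle inequality. Here it does, because of the following use of invariance.

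\begin{lem}\label{prescribe}
Let the $P_i$ be frame spaces, and let $P$ be a limit with an action and a function $h$ satisfying (C1)--(C3). Then the sequence $p_i\to p$ in (C3) can be prescribed arbitrarily.
\end{lem}
\begin{proof}
Let $p_i',q_i'$ be given by (C3). Since $d_i(p_i,p_i')\to0$, there are $g_i\to I$ with $h_i(p_i,p_i'g_i)\to0$. Put $q_i=q_i'g_i$. Then $q_i\to q$ and
\[
h_i(p_i,q_i)\leq h_i(p_i,p_i'g_i)+h_i(p_i',q_i')\longrightarrow h(p,q).
\]
The opposite inequality is (C2).
\end{proof}

\begin{prop}\label{compact}
Let $P_i$ be pointed frame spaces of rank $k$ whose quotients $X_i$ converge. Then a subsequence converges to a frame space.
\end{prop}
\begin{proof}
Choose one point of $P_i$ over each point of an $\eps$-net of $B_R(\bar o_i)$, and translate these points by an $\eps$-net of $G$. By \eqref{dX}, every point of $B_R(o_i)$ is within $2\eps$ of the resulting set. So a subsequence of the $(P_i,d_i,o_i)$ converges to a proper space $(P,d,o)$ in some $Z$. The actions are equi-Lipschitz, so they subconverge to an action satisfying (C1). Extend $h_i$ by $\infty$ to $Z\times Z$ and apply Theorem \ref{gamma}. This gives a lower semicontinuous $h$ on $P\times P$ satisfying (C2) and (C3). It is symmetric and invariant, and it vanishes on the diagonal.

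Given $p,q,s\in P$ and $p_i\to p$, apply Lemma \ref{prescribe} twice to get $q_i\to q$ and $s_i\to s$ with $h_i(p_i,q_i)\to h(p,q)$ and $h_i(q_i,s_i)\to h(q,s)$. Then (C2) yields $h(p,s)\leq h(p,q)+h(q,s)$.

Next, given $g$, take $p_i\to p$ and $s_i\to qg$ as in (C3). Passing to the limit in $d_i(p_i,s_ig^{-1})\leq h_i(p_i,s_i)+|g|$ gives $d(p,q)\leq h(p,qg)+|g|$. On the other hand, let $q_i\to q$ and write $d_i(p_i,q_i)=h_i(p_i,q_ig_i)+|g_i|$. For an accumulation point $g$ of the $g_i$, (C2) gives $d(p,q)\geq h(p,qg)+|g|$. Thus $d$ is the metric in (F1). In particular $h\geq d$, so $h$ separates points.

Finally, let $h(p,q)<\infty$ and take $p_i,q_i$ as in (C3). Their midpoints form a bounded sequence. An accumulation point $m$ satisfies $h(p,m),h(m,q)\leq h(p,q)/2$ by (C2), so it is a midpoint.
\end{proof}

\begin{prop}\label{cont}
If $P_i\to P$, then $E(P_i)\to E(P)$ and $P_i/G\to P/G$. The projections, zero sections, norms and scalar multiplications converge as well.
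\end{prop}
\begin{proof}
Let $p_i\to p$, $q_i\to q$, $u_i\to u$ and $v_i\to v$. The claim is that
\begin{equation}\label{limit}
d_{E_i}([p_i,u_i],[q_i,v_i])\longrightarrow d_E([p,u],[q,v]).
\end{equation}
The lower bound follows from (C2), applied along subsequences on which the minimizing elements of $G$ converge. For the upper bound, let $g$ be a minimizer for the right side. By Lemma \ref{prescribe} there are $s_i\to qg$ with $h_i(p_i,s_i)\to h(p,qg)$. Then
\[
d_{E_i}([p_i,u_i],[s_ig^{-1},v_i])^2\leq h_i(p_i,s_i)^2+|gu_i-v_i|^2,
\]
while the distance from $[s_ig^{-1},v_i]$ to $[q_i,v_i]$ tends to zero by \eqref{dE}. This proves \eqref{limit}.

Relate $[p_i,u]$ to $[p,u]$ whenever $d_Z(p_i,p)\leq\eps_i$, where $\eps_i\to0$ slowly enough. Bounded sequences in $Z\times V$ subconverge, so \eqref{limit} shows that the distortion of these relations tends to zero on bounded sets. They respect the four operations, and $u=0$ gives the statement about the bases.
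\end{proof}

\section{Realization by metrics of Sasaki-type}

\begin{theorem}\label{realize}
Let $n\geq2$. Every pointed frame space is a limit of frame bundles of flat Euclidean bundles over closed Riemannian $n$-manifolds.
\end{theorem}
\begin{proof}
The proof has three parts. First $h$ is encoded in a finite graph with edges labeled by $G$, then the graph is thickened, and then convergence is checked.

\emph{The graph.} Fix $\eps\in(0,1)$ and let $R=1/\eps$. Let $m$ be a power of $2$ with $2R/m\leq\eps$, and put $\delta=\eps/(4m)$. Let $B$ be the closed ball of radius $2R$ about $\bar o$. Choose a finite set $S\subseteq P$, containing $o$, that projects to a $\delta$-dense subset of $B$. Partition $G$ into finitely many sets of diameter at most $\delta$.

The vertices of the graph are the points of $S$. For each ordered pair $(s,t)$ of vertices and each piece $D$ of the partition with $\inf_{g\in D}h(s,tg)\leq2\eps$, choose $g\in D$ attaining this infimum up to $\delta$. Draw an edge from $s$ to $t$ with label $g$ and length $h(s,tg)+\delta$. All edge lengths lie in $[\delta,3\eps]$.

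Let $s,t\in S$ and $a,b\in G$, put $\ell=h(sa,tb)$, and suppose that $d_X(\bar o,\bar s)+\ell\leq2R$. Then there is a path of $m$ edges from $s$ to $t$, with labels $g_1,\dots,g_m$, such that
\begin{equation}\label{chain}
\text{length}\leq\ell+\eps,\qquad\|g_m\cdots g_1a-b\|\leq\eps.
\end{equation}
Indeed, (F3) gives points $sa=p_0,\dots,p_m=tb$ with $h(p_{j-1},p_j)=\ell/m$, and they all lie over $B$. By \eqref{dX} there are $s_j\in S$ and $a_j\in G$ with $h(p_j,s_ja_j)\leq\delta$, where $(s_0,a_0)=(s,a)$ and $(s_m,a_m)=(t,b)$. Hence
\[
h(s_{j-1},s_ja_ja_{j-1}^{-1})\leq\ell/m+2\delta\leq2\eps.
\]
So some edge from $s_{j-1}$ to $s_j$ has length at most $\ell/m+4\delta$ and label within $\delta$ of $a_ja_{j-1}^{-1}$. Adding the errors proves \eqref{chain}. Taking $sa=o$ and using \eqref{dX} shows that the graph is connected.

\emph{The manifold.} For each vertex $s$, let $N_s$ be an $n$-sphere with one disk removed for each end of an edge at $s$. Give it a metric that is a product near the boundary, with unit round boundary spheres. Rescale all the $N_s$ by a factor $\tau$ so small that their diameters are at most $\eps/(m+1)$. For each edge, of length $\ell_e$, attach a cylinder $S^{n-1}(\tau)\times[0,\ell_e]$. The result is a closed connected Riemannian manifold.

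Take the trivial flat principal bundle over each piece. Glue by the identity at the initial end of each cylinder, and by left multiplication by the label at its terminal end. This gives the frame bundle $(P',h',d')$ of a flat Euclidean bundle, in which crossing a cylinder with label $g$ takes the frame $a$ to $ga$.

Let $A=\bigcup_sN_s\times G\subseteq P'$. Define the equivariant map $f:A\to P$ by $f(z,a)=sa$ for $z\in N_s$, and choose the base point of $P'$ in $N_o\times\{I\}$. For $\xi,\eta\in A$ the following hold.
\begin{enumerate}
\item[(i)] $h(f\xi,f\eta)\leq h'(\xi,\eta)$. Along a horizontal curve, the value of $f$ changes only after a full crossing of a cylinder, and then by $h(sa,tga)=h(s,tg)\leq\ell_e$.
\item[(ii)] If $d_X(\bar o,\overline{f\xi})+h(f\xi,f\eta)\leq2R$, then $h'(\xi,\eta g)\leq h(f\xi,f\eta)+2\eps$ for some $g$ with $|g|\leq\eps$. To see this, follow the path in \eqref{chain}; its $m+1$ passages through vertex pieces add at most $\eps$.
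\item[(iii)] Each point of $P'$ is within $h'$-distance $3\eps$ of $A$, and each point of $P$ over $B$ is within $h$-distance $\eps$ of $f(A)$.
\end{enumerate}

\emph{Convergence.} By (i), $d(f\xi,f\eta)\leq d'(\xi,\eta)$. If $f\xi,f\eta\in B_{R/2}(o)$, apply (ii) to $\xi$ and $\eta g_0$, where $g_0$ attains the minimum defining $d(f\xi,f\eta)$. This gives $d'(\xi,\eta)\leq d(f\xi,f\eta)+3\eps$.

Now let $\eps=1/i$. By these inequalities and (iii), the resulting spaces $P_i$ converge to $(P,d)$, in such a way that points $\xi_i\in A_i$ converge to $p$ exactly when $f_i\xi_i\to p$. By (iii), points of $P_i$ may be replaced by points of $A_i$ with an error in $h_i$ that tends to zero. So equivariance of $f_i$ gives (C1), while (i) and (F2) give (C2).

For (C3) one may assume $h(p,q)<\infty$, since otherwise it follows from (C2). By (iii), choose $\xi_i,\eta_i\in A_i$ with $h(p,f_i\xi_i)\to0$ and $h(q,f_i\eta_i)\to0$. By (ii), there are $g_i\to I$ with $\limsup h_i(\xi_i,\eta_ig_i)\leq h(p,q)$. Together with (C2), this is (C3).
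\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (2) implies (1). Lemma \ref{smooth}, Propositions \ref{compact} and \ref{cont}, and uniqueness of limits show that (1) implies (3) and the last assertion. Theorem \ref{realize} and Proposition \ref{cont} show that (3) implies (2).
\end{proof}

\begin{exa}\label{examples}
A proper geodesic space $(Y,h)$ with a continuous isometric action of $G$ is a frame space, because $d$ and $h$ have the same convergent sequences and the same bounded sets. So every metric quotient $(Y\times\R^k)/O(k)$ is a limit.

For another family, let $X$ be any proper geodesic space and $K\leq G$ any closed subgroup. On $X\times K\backslash G$ let $h$ equal $d_X$ when the cosets agree and $\infty$ otherwise. Then $d=d_X+\dist$, and the associated space is the metric product $X\times V/K$.
\end{exa}

\section{Wane groups and the limit fibers}\label{secwane}

In this section and the next, $P_i$ are the frame bundles of $E_i\to M_i$, they converge to $P$, and $E=E(P)$. Write $L_p(g)=h(p,pg)$. For a frame bundle this is the least length of a loop with holonomy $g$, as in \cite{Hol}. The stabilizer of $p$ is $G_p=\{L_p=0\}$.

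\begin{lem}[cf. {\cite{Sol,SX}}]\label{stab}
Let $p_i\to p$. Then $g\in G_p$ if and only if there are $a_i\to g$ with $L_{p_i}(a_i)\to0$.
\end{lem}
\begin{proof}
If $pg=p$, then $d_i(p_i,p_ig)\to0$, so $h_i(p_i,p_igg_i)\to0$ for some $g_i\to I$. The converse follows from (C2).
\end{proof}

\begin{rem}\label{compare}
Thus, once the frame bundles converge, the set called $G_0$ in \cite{Sol} is the closed group $G_p$. Using Lipschitz rather than piecewise smooth loops makes no difference, since the former are approximated by the latter in length and holonomy. The wane group of \cite{Sol} is the largest subgroup of $G$ with the same orbits in $V$ as $G_p$, so the quotients of $V$ agree. If $G_p$ is finite the two groups coincide, because $V$ is not a finite union of proper subspaces.
\end{rem}

A closed subgroup of a compact Lie group $K$ that is isomorphic to $K$ equals $K$, as one sees by comparing dimensions and numbers of components. This will be used several times.

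\begin{prop}\label{slice}
Let $p\in P$, $x=\bar p$, $K=G_p$ and $x_i\to x$. There are $r,\Lambda>0$ such that:
\begin{enumerate}
\item there is an equivariant $\Lambda$-Lipschitz map $F:(P|_{B_r(x)},d)\to K\backslash G$ with $F(p)=K$;
\item for large $i$, $E_i$ has a $K$-reduction over $B_r(x_i)$ with torsion at most $\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{MP}, $K$ is the stabilizer of a vector $w$ in an orthogonal representation $\mathcal W$. The map $Kg\mapsto g^{-1}w$ is a bi-Lipschitz identification of $K\backslash G$ with the compact submanifold $Gw$. Choose $\eta>0$ such that the nearest point projection $\Pi$ onto $Gw$ is smooth and Lipschitz on the $5\eta$-neighborhood of $Gw$. It is equivariant.

The map $\psi(pg)=g^{-1}w$ is continuous on the compact set $pG\subseteq Z$. Hence there is a Lipschitz map $\phi:Z\to\mathcal W$ within $\eta$ of $\psi$ on $pG$. For instance, take the coordinates $\phi^j(z)=\min_{q\in pG}\{\psi^j(q)+\lambda d_Z(z,q)\}$ with $\lambda$ large. For $q\in P$ put
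\[
\tilde\phi(q)=\int_Gg\,\phi(qg)\,dg,
\]
with respect to normalized Haar measure. This map is Lipschitz, $\tilde\phi(qa)=a^{-1}\tilde\phi(q)$, and $|\tilde\phi(p)-w|\leq\eta$. For small $r$, the map $\Pi\tilde\phi$ is therefore defined, Lipschitz and equivariant on $P|_{B_r(x)}$. Its value $Kc$ at $p$ is fixed by $K$, so $cKc^{-1}\subseteq K$, and equality follows. Composing with the equivariant isometry $Kg\mapsto Kc^{-1}g$ proves (1).

For (2), Lemma \ref{smooth} shows that the maps $\phi|_{P_i}$ are uniformly Lipschitz for the connection metrics. By Theorem \ref{approx}, they are within $\eta$ of smooth maps $\phi_i$ that are $\lambda'$-Lipschitz for those metrics, with $\lambda'$ independent of $i$. Average these as above. Choose $p_i\to p$ over $x_i$, which is possible by \eqref{dX}. By (C1), $|\tilde\phi_i(p_i)-w|\leq3\eta$ for large $i$. Every frame over $B_r(x_i)$ is joined to $p_iG$ by a horizontal curve of length less than $r$. So for $r\leq\eta/\lambda'$ the maps $\Pi\tilde\phi_i$ are the required reductions.
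\end{proof}

\begin{theorem}\label{minimal}
Let $x_i\to x=\bar p$ and let $H\leq G$ be closed. Then $G_p$ is conjugate into $H$ if and only if there are $r,\Lambda>0$ such that, for large $i$, $E_i$ has an $H$-reduction $F_i$ over $B_r(x_i)$ with torsion at most $\Lambda$. In that case $G_s\subseteq H$ for every accumulation point $s$ of frames $s_i\in F_i^{-1}(H)$ over $x_i$.
\end{theorem}
\begin{proof}
If $G_p$ is conjugate into $H$, move $p$ in its orbit so that $G_p\subseteq H$. Then compose the reductions of Proposition \ref{slice} with the $1$-Lipschitz map $G_p\backslash G\to H\backslash G$.

Conversely, given the $F_i$ and $s_i$, pass to a subsequence with $s_i\to s\in pG$. Let $g\in G_s$ and take $a_i\to g$ as in Lemma \ref{stab}. For large $i$ the corresponding shortest loops lie in $B_r(x_i)$, so
\[
\dist(H,Ha_i)=\dist(F_i(s_i),F_i(s_ia_i))\leq\Lambda L_{s_i}(a_i)\longrightarrow0.
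\]
Hence $g\in H$.
\end{proof}

\begin{theorem}\label{fibers}
In the notation of Proposition \ref{slice}, for all $u,v\in V$,
\begin{equation}\label{bilip}
d_E([p,u],[p,v])\leq\min_{c\in K}|cu-v|\leq\sqrt{1+\Lambda^2|u|^2}\;d_E([p,u],[p,v]).
\end{equation}
The wane group at each point of $B_r(x)$ is conjugate into $K$. If $Y\subseteq B_r(x)$ is the set where it is conjugate to $K$, then
\[
\Psi:\pi^{-1}(Y)\to Y\times V/K,\qquad\Psi[q,u]=(\bar q,F(q)u),
\]
is a bijection that preserves norms and scalar multiplication and is bi-Lipschitz on bounded sets. For $x$ in an open dense subset of $X$, the set $Y$ is a neighborhood of $x$.
\end{theorem}
\begin{proof}
The first inequality holds because $L_p$ vanishes on $K$. For any $g$,
\[
\dist(g,K)=\dist(F(pg),F(p))\leq\Lambda L_p(g).
\]
So $\min_c|cu-v|\leq|gu-v|+\Lambda|u|L_p(g)$, and the Cauchy-Schwarz inequality gives the second.

Over each $y\in B_r(x)$ there is a point $\sigma(y)$ with $F(\sigma(y))=K$, unique up to the action of $K$. Its stabilizer lies in $K$, by equivariance. For $y\in Y$ the stabilizer equals $K$. Hence $\sigma(y)$ is unique, and $(y,Ku)\mapsto[\sigma(y),u]$ is the inverse of $\Psi$.

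Any two points of $E$ have representatives with $d_E^2=h(q,q')^2+|u-u'|^2$. For these,
\[
d_{V/K}(F(q)u,F(q')u')\leq\Lambda|u|\,h(q,q')+|u-u'|,
\]
so $\Psi$ is Lipschitz on bounded sets. Given $y,y'\in Y$, choose $g$ with $h(\sigma(y),\sigma(y')g)=d_X(y,y')$. Then $\dist(K,Kg)\leq\Lambda d_X(y,y')$. Since $K$ fixes $\sigma(y')$, one may assume that $|g|\leq\Lambda d_X(y,y')$. So $\sigma$ is $(1+\Lambda)$-Lipschitz on $Y$, and $\Psi^{-1}$ is Lipschitz on bounded sets by \eqref{dE}.

Finally, in any nonempty open set choose $x$ whose wane group has least dimension and, subject to that, fewest components. The nearby wane groups are conjugate into it, hence conjugate to it. So the open set on which the conjugacy class is locally constant is dense.
\end{proof}

This completes the proof of Theorem B. By \eqref{bilip}, the tangent cone of a fiber at its zero is isometric to $V/K$.

The convexity radius of \cite{Hol} is $\CvxRad(x_i)=\inf_{a\neq I}L_{p_i}(a)/|a|$. It is at least the holonomy radius, on which \cite[Theorem D]{Sol} assumes a uniform lower bound.

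\begin{cor}\label{cvx}
Let $x_i\to x$. The wane group at $x$ is trivial if and only if $\liminf\CvxRad(x_i)>0$. In that case $E$ is a trivial vector bundle over a neighborhood of $x$.
\end{cor}
\begin{proof}
Sufficiency follows from Lemma \ref{stab}. Conversely, if $K$ is trivial, Proposition \ref{slice}(2) gives $|a|\leq\Lambda L_{p_i}(a)$ when $L_{p_i}(a)<r$. Otherwise $|a|\leq2\leq2L_{p_i}(a)/r$. The last claim is Theorem \ref{fibers}, with $Y=B_r(x)$.
\end{proof}

\section{Limits of tangent bundles}\label{sectan}

Now let $E_i=TM_i$ with the Levi-Civita connection, so that $V=\R^n$.

\begin{theorem}\label{orbifold}
Suppose that the wane group $\Gamma$ at $x$ is finite. There are a $\Gamma$-invariant subspace $W\subseteq V$ and a map $\Phi$ from a ball about $0\in V$ to $X$, with $\Phi(0)=x$, having the following property. For every $\eps>0$ and all sufficiently small $R$, $\Phi$ induces a $(1+\eps)$-bi-Lipschitz map from $(W\cap\bar B_R)/\Gamma$ onto a neighborhood of $x$.
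\end{theorem}

The proof passes to parallelized finite covers of balls in $M_i$. Their distances are pulled back to $V$, and the limit semimetric is then shown to be strictly differentiable at the origin.

\subsection{Parallelized covers}

Let $F_i$ be the $\Gamma$-reductions of Proposition \ref{slice}. Then $S_i=F_i^{-1}(\Gamma)$ is a $\Gamma$-covering of $B_r(x_i)$. Give it the pulled back Riemannian metric. For $v\in V$, let $\hat v$ be the vector field on $S_i$ whose value at the frame $s$ is the lift of $s(v)\in TM_i$. Define a $V$-valued $1$-form by $\theta(\hat v)=v$. It is an isometry on each tangent space.

Write a curve in $S_i$ over $\alpha$ as $p(t)g(t)$, with $p$ horizontal. Then $F_i(p(t))=\Gamma g(t)^{-1}$. Since $G\to\Gamma\backslash G$ is a local isometry, $\|g'\|\leq\Lambda|\alpha'|$. Therefore
\begin{equation}\label{nabla}
\|\nabla\hat v\|\leq\Lambda|v|.
\end{equation}

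Choose $s_i\in S_i$ over $x_i$ and pass to a subsequence along which the $s_i$ converge in $Z$. By Theorem \ref{minimal}, the stabilizer of the limit is contained in $\Gamma$, and so it equals $\Gamma$. It follows that
\begin{equation}\label{deck}
d_{S_i}(s_i,s_i\gamma)\longrightarrow0\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Indeed, Lemma \ref{stab} gives loops at $x_i$ of lengths $\ell_i\to0$ with holonomies $a_i\to\gamma$ in the frames $s_i$. Their lifts to $S_i$ from $s_i$ end at $s_ia_ig_i$, where $|g_i|\leq\Lambda\ell_i$. The elements $a_ig_i$ belong to $\Gamma$ and tend to $\gamma$, so they eventually equal $\gamma$.

Let $\varphi_v$ be the time one flow of $\hat v$. For $|v|<r/4$ it is defined on the part of $S_i$ over $B_{r/2}(x_i)$. In what follows, $C$ and the constants implicit in $O(\cdot)$ depend only on $r$ and $\Lambda$.

\begin{lem}\label{flow}
For such $s$ and $v$, the differential of $\varphi:(s,v)\mapsto\varphi_v(s)$ satisfies
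\[
|\theta(d\varphi(\zeta,\xi))-\theta(\zeta)-\xi|\leq C|v|(|\zeta|+|\xi|),\qquad\zeta\in T_sS_i,\ \xi\in V.
\]
\end{lem}
\begin{proof}
Let $c(t,\tau)=\varphi_{t(v+\tau\xi)}(s(\tau))$, where $s'(0)=\zeta$, and put $j(t)=\theta(\partial_\tau c(t,0))$. The connection is torsion free, so $\nabla_t\partial_\tau c=\nabla_\tau\partial_tc$. At $\tau=0$ this reads
\[
j'+\theta(\nabla_{\hat v}\hat\jmath)=\xi+\theta(\nabla_{\hat\jmath}\hat v),
\]
where $\hat\jmath$ is the field associated with the fixed vector $j(t)$. By \eqref{nabla}, $|j'-\xi|\leq2\Lambda|v||j|$. Gronwall's inequality gives $|j|\leq e^{2\Lambda|v|}(|\zeta|+|\xi|)$ on $[0,1]$, and integrating $j'-\xi$ proves the claim.
\end{proof}

Put $\Theta_i(v)=\varphi_v(s_i)$ and $\rho_i(v,w)=d_{S_i}(\Theta_i(v),\Theta_i(w))$. Let $\Phi_i$ be the projection of $\Theta_i$ to $M_i$. By Lemma \ref{flow}, these maps are equi-Lipschitz on a fixed ball about $0$. After passing to a subsequence, $\rho_i$ converges uniformly there to a semimetric $\rho$, and $\Phi_i$ converges to a map $\Phi$ into $X$. Write $N(v)=\rho(0,v)$.

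\begin{lem}\label{props}
For all sufficiently small $R$ and all $v,w\in\bar B_R$:
\begin{enumerate}
\item[(a)] $\rho(v,w)\leq(1+CR)|w-v|$;
\item[(b)] $|\rho(v,w)-N(w-v)|\leq CR|w-v|$;
\item[(c)] there is $w'$ with $\rho(w,w')=0$ and $|w'-v|\leq(1+CR)\rho(v,w)$;
\item[(d)] $\Phi(\bar B_{2R})\supseteq B_R(x)$;
\item[(e)] $\rho$ is $\Gamma$-invariant and $d_X(\Phi(v),\Phi(w))=\min_{\gamma\in\Gamma}\rho(v,\gamma w)$.
\end{enumerate}
\end{lem}
\begin{proof}
All the curves below stay within distance $O(R)$ of $s_i$, so Lemma \ref{flow} applies along them. It gives $\theta\circ d\Theta_i=I+O(R)$ on $\bar B_{10R}$, which proves (a).

In particular, $\Theta_i$ is a local diffeomorphism on that ball. A curve of length at most $4R$ starting at $\Theta_i(v)$ lifts through $\Theta_i$ to a curve starting at $v$, and its length grows by a factor of at most $1+CR\leq2$. The lift can be continued to the end because this bound confines it to $\bar B_{9R}$. Lifting almost shortest curves from $\Theta_i(v)$ to $\Theta_i(w)$ and letting $i\to\infty$ gives (c). Lifting minimizing geodesics from $x_i$, first to $S_i$ and then to $V$, gives (d).

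For (b), let $\xi=w-v$ and consider the curve
\[
c(\tau)=\varphi_{-v}(\Theta_i(v+\tau\xi)),\qquad0\leq\tau\leq1.
\]
It starts at $s_i$, and $\theta(c')=\xi+O(R|\xi|)$ by Lemma \ref{flow}. Its lift from $0$ therefore has velocity $\xi+O(R|\xi|)$. So $\varphi_{-v}(\Theta_i(w))=\Theta_i(z)$ for some $z=\xi+O(R|\xi|)$. Also $\varphi_{-v}(\Theta_i(v))=s_i$. The map $\varphi_{-v}$ and its inverse $\varphi_v$ change lengths by a factor $1+O(R)$, whence
\[
\rho_i(v,w)=(1+O(R))\rho_i(0,z)=\rho_i(0,\xi)+O(R|\xi|).
\]

For (e), the deck transformation $s\mapsto s\gamma^{-1}$ is an isometry that takes $\hat w$ to $\widehat{\gamma w}$. Thus $\Theta_i(w)\gamma^{-1}=\varphi_{\gamma w}(s_i\gamma^{-1})$. The distance from this point to $\Theta_i(\gamma w)$ tends to zero, by \eqref{deck} and Lemma \ref{flow}. This proves invariance. It also proves the formula, because minimizing geodesics from $\Phi_i(v)$ to $\Phi_i(w)$ stay in $B_r(x_i)$, so that
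\[
d_{M_i}(\Phi_i(v),\Phi_i(w))=\min_\gamma d_{S_i}(\Theta_i(v),\Theta_i(w)\gamma^{-1}).\qedhere
\]
\end{proof}

\subsection{Linearization of the limit}

The remaining argument is modeled on the usual proof of Cartan's closed subgroup theorem, with (b) in place of a group law.

\begin{lem}\label{linear}
There is a $\Gamma$-invariant subspace $W\subseteq V$, with orthogonal projection $Q$, such that
\[
\rho(v,w)=|Q(w-v)|+o(|w-v|)\qquad\text{as }v,w\to0.
\]
\end{lem}
\begin{proof}
Let $|\xi|=1$, let $0<s<t$ be small, and put $m=\lfloor t/s\rfloor$. Divide the segment from $0$ to $t\xi$ into $m$ pieces of length $s$ and a remainder. By (a) and (b),
\[
N(t\xi)\leq m\big(N(s\xi)+Cts\big)+2s.
\]
Hence $N(t\xi)/t\leq\liminf_{s\to0}N(s\xi)/s+Ct$. So $\nu(\xi)=\lim_{t\to0^+}N(t\xi)/t$ exists, and by scaling it exists for all $\xi\in V$. The functions $N(t\,\cdot)/t$ are equi-Lipschitz, so the convergence is uniform on the unit sphere. Together with (b), this gives
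\begin{equation}\label{strict}
\rho(v,w)=\nu(w-v)+o(|w-v|)\qquad\text{as }v,w\to0.
\end{equation}
Since $\rho$ is an invariant semimetric, \eqref{strict} shows that $\nu$ is an invariant seminorm. By (a), $\nu\leq|\cdot|$. Let $W=(\ker\nu)^\perp$. Then $\nu(\xi)=\nu(Q\xi)\leq|Q\xi|$.

For the opposite inequality, (c) gives $w_t$ with $\rho(t\xi,w_t)=0$ and $|w_t|\leq(1+Ct|\xi|)N(t\xi)$. Let $w$ be an accumulation point of $w_t/t$ as $t\to0$. Then $|w|\leq\nu(\xi)$, and $\nu(w-\xi)=0$ by \eqref{strict}. Thus $|Q\xi|=|Qw|\leq\nu(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}]
By Lemmas \ref{linear} and \ref{props}(e), $\Phi$ induces a $(1+\eps)$-bi-Lipschitz embedding of $(W\cap\bar B_R)/\Gamma$ for small $R$. It remains to see that the image is a neighborhood of $x$.

Take $R$ so small that $1+CR\leq2$ and that the error in Lemma \ref{linear} is at most $|w-v|/4$ on $\bar B_R$. Let $|u|\leq R/10$. Choose $v\in W\cap\bar B_R$ minimizing $D=\rho(v,u)$. Then $D\leq N(u)\leq2|u|$. It follows that $\frac34|v|\leq N(v)\leq4|u|$, so $|v|\leq6|u|$. By (c), there is $u'$ with $\rho(u,u')=0$ and $|u'-v|\leq2D$. In particular $|u'|\leq R$, so $Qu'\in W\cap\bar B_R$. By minimality,
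\[
D\leq\rho(Qu',u')\leq\tfrac14|u'-Qu'|\leq\tfrac14|u'-v|\leq\tfrac12D.
\]
Hence $D=0$, and $\Phi(u)=\Phi(v)$. So the image contains $\Phi(\bar B_{R/10})$, which contains $B_{R/20}(x)$ by (d).
\end{proof}

The other assertions of Theorem C follow from Theorem \ref{fibers}. The points with trivial wane group form an open set, and $V/K$ has dimension $n$ exactly when $K$ is finite.

\begin{rem}
Finiteness cannot be weakened to dimension at most one. Every compact geodesic space is a limit of closed surfaces (\cite{Cas}, or Theorem \ref{realize}), and the wane groups of their tangent bundles lie in $O(2)$.
\end{rem}

\section{Uniqueness and non-uniqueness of parallel translation}

As in \cite{Sol}, a rectifiable curve $\gamma$ in $E(P)$ is \emph{horizontal} if $\ell(\gamma)=\ell(\pi\gamma)$. Since $\pi$ is $1$-Lipschitz, its subarcs are then horizontal too. Parallel translation is \emph{unique} if horizontal curves with the same projection and the same initial point coincide.

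\begin{theorem}\label{unique}
Let $P$ be a frame space. Suppose that, for every compact $A\subseteq P$,
\[
\omega_A(t)=\sup\{\dist(g,G_q):q\in A,\ L_q(g)\leq t\}=o(t).
\]
Then parallel translation in $E(P)$ is unique.
\end{theorem}
\begin{proof}
Let $\gamma_1,\gamma_2$ be horizontal over $\alpha$, with $\gamma_1(0)=\gamma_2(0)$. Parametrize $\alpha$ by arc length, so that both $\gamma_j$ are $1$-Lipschitz. Let $A\subseteq P$ be the preimage of the trace of $\alpha$, and let $b$ bound the norm of $\gamma_2$. Writing $\gamma_j(t)=[q,u_j]$, put $\Delta(t)=\min_{c\in G_q}|u_1-cu_2|$. This does not depend on the representatives, and it vanishes exactly when $\gamma_1(t)=\gamma_2(t)$.

Fix $t$ and $\tau>0$, and let $\tau'=d_X(\alpha(t),\alpha(t+\tau))$. Choose the representatives so that $|u_1-u_2|=\Delta(t)$. Then write $\gamma_j(t+\tau)=[q_j,v_j]$ with
\[
h(q,q_j)^2+|u_j-v_j|^2\leq\tau^2.
\]
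Since $h(q,q_j)\geq\tau'$, one has $|u_j-v_j|\leq\sqrt{2\tau(\tau-\tau')}$. Moreover, $q_2=q_1g$ with $L_{q_1}(g)\leq2\tau$, and $\gamma_2(t+\tau)=[q_1,gv_2]$. Therefore
\[
\Delta(t+\tau)\leq\Delta(t)+2\sqrt{2\tau(\tau-\tau')}+b\,\omega_A(2\tau).
\]
Sum over a partition of $[0,T]$ into intervals of length $\tau$. By the Cauchy-Schwarz inequality,
\[
\Delta(T)\leq2\sqrt{2T\Big(T-\sum\tau'\Big)}+bT\,\frac{\omega_A(2\tau)}{\tau}.
\]
As $\tau\to0$, the sum $\sum\tau'$ tends to the length $T$. Hence $\Delta(T)=0$.
\end{proof}

\begin{exa}\label{torus}
On $\R^2/(2\pi\mathbb Z)^2$ consider the metrics
\[
f_i(y)^2dx^2+dy^2,\qquad f_i(y)=1+\frac{\sin(iy)}{i},\quad i\geq2,
\]
which converge uniformly to the flat metric. In any subsequential limit $P$ of their frame bundles, $|g|\leq2L_q(g)$ for all $q$ and $g$. In particular, all wane groups are trivial and $\omega_A(t)\leq2t$. Nevertheless, parallel translation in $E(P)$ is not unique.
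\end{exa}
\begin{proof}
The orthonormal frame $e_1=\partial_x/f_i$, $e_2=\partial_y$ satisfies
\[
\nabla e_1=-\cos(iy)\,dx\otimes e_2,\qquad\nabla e_2=\cos(iy)\,dx\otimes e_1.
\]
Since $f_i\geq1/2$, parallel translation along a curve of length $\ell$ rotates components in this frame by an angle of at most $2\ell$. Hence $|g|\leq2d_i(q_i,q_ig)$ for every frame $q_i$, and in the limit $|g|\leq2d(q,qg)\leq2L_q(g)$. For the same reason, and by the Cauchy-Schwarz inequality, the components of two unit vectors differ by at most $\sqrt5$ times their distance in the Sasaki metric.

The curves $t\mapsto(t,0)$ and $t\mapsto(t,\pi/i)$, for $0\leq t\leq\pi/2$, have unit speed and converge to the same unit speed curve $\alpha$. The fields
\[
\cos t\,e_1+\sin t\,e_2\qquad\text{and}\qquad\cos t\,e_1-\sin t\,e_2
\]
are parallel along the first and the second curve, respectively. Their initial values are at distance $\pi/i$, and their final values are at distance at least $2/\sqrt5$. They subconverge to two $1$-Lipschitz curves over $\alpha$, which are therefore horizontal. These have the same initial point and different endpoints.
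\end{proof}

\end{document}
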